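\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbN}{{\mathbb{N}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\wti}{\widetilde}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A Criterion for $M$-Function Asymptotics]{A Sharp Criterion for Weyl--Titchmarsh $M$-Function Asymptotics of Matrix- and Operator-Valued Schr\"odinger Operators}
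\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition on a potential $Q$ for the half-line Weyl--Titchmarsh functions of $-d^2/dx^2+gQ$, $g\in\bbR$, to have the classical high-energy expansion of any prescribed order. The potential may be an operator-valued distribution of local class $H^{-1}$.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

As $z\to\infty$ in a nonreal sector, the Weyl--Titchmarsh function $M_+(z)$ of $-\frac{d^2}{dx^2}+Q(x)$ on $[0,\infty)$ is governed by the behavior of $Q$ near $x=0$. For scalar $Q$ this has been made quantitative in a long series of papers, among them \cite{At81}, \cite{DL91}, \cite{GS00}, \cite{Ha84}, \cite{Ha86}, \cite{HKS89}, \cite{KK86}, \cite{Ry02}, \cite{Si99}. Self-adjoint matrix potentials were treated by Clark and Gesztesy \cite[Theorem~4.6]{CG01}. They proved that if $Q^{(N-1)}$ is locally integrable and has a right Lebesgue point at $0$, then
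\begin{equation}\label{1.1}
M_+(z)=iz^{1/2}I+\sum_{j=1}^N m_{j}(0)z^{-j/2}+o(|z|^{-N/2}),
\end{equation}
where the $m_j$ are universal differential polynomials in $Q$.

To our knowledge, no converse of \eqref{1.1} for general $N$ is available, even for scalar $Q$. The converse theorems in \cite{Be89} and \cite{EKT18} concern the leading term. The series in \cite{Ha86}, \cite{HKS89}, \cite{KK86}, \cite{Ry02} and the $A$-amplitude of \cite{GS00}, \cite{Si99} describe $M_+$ to any accuracy, but through nonlinear functionals of $Q$ of growing complexity. Less is known for singular potentials. Luger, Teschl, and W\"ohrer \cite{LTW16} reach the remainder $o(|z|^{-1/2})$ for scalar measures, and for $Q\in H^{-1}_{\rm loc}$ they refer to the leading-order result of \cite{EGNT13}. (Weyl--Titchmarsh theory for distributional matrix potentials and for operator potentials can be found in \cite{EGNST15} and \cite{GWZ13}. The recent papers \cite{KKZ26}, \cite{Zh26} obtain scalar expansions close to the real axis under global smoothness assumptions, a different question which we do not address.)

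Our principal result, Theorem~\ref{t4.3}, identifies the regularity behind \eqref{1.1}. Write $Q=\sigma'$, where $\sigma$ is locally square integrable with values in the bounded self-adjoint operators on a Hilbert space. Let $p$ be a polynomial, which takes over the role of the Taylor polynomial of $\sigma$. We show that the expansion of order $N$ holds for all potentials $gQ$, $g\in\bbR$, with coefficients computed from $gp$, \emph{if and only if}
\begin{align}
\int_0^a dx\, e^{2iz^{1/2}x}(\sigma(x)-p(x))&=o(|z|^{-(N+1)/2})\quad\text{as } z\to\infty,\label{1.2}\\
\int_0^t dx\,(\sigma(x)-p(x))^2&=o(t^N)\quad\text{as } t\downarrow0.\label{1.3}
\end{align}
Two distinct nonzero values of $g$ already force \eqref{1.2} and \eqref{1.3}. Hence these form the weakest sufficient condition that is preserved when $\sigma$ and $p$ are doubled. The hypothesis of \cite{CG01} implies $\sigma-p=o(x^N)$. In contrast, \eqref{1.3} only asks for $o(x^{(N-1)/2})$ in the mean, and \eqref{1.2} may hold by oscillation alone.

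For a single value of $g$, any two of the three properties (the expansion, \eqref{1.2}, and \eqref{1.3}) imply the third. In the setting of \cite{CG01} this has the following consequence.

\begin{theorem}\label{t1.1}
Let $Q=Q^*$ be a matrix potential such that, for some $\nu\in\bbN$, $Q^{(\nu-1)}$ is locally integrable on $[0,\infty)$ and has a right Lebesgue point at $0$. Let $a>0$ and $N\le 2\nu+1$. Then $M_+(z)-iz^{1/2}I$ has an expansion in powers of $z^{-1/2}$ with remainder $o(|z|^{-N/2})$ in a sector $\varepsilon\le\arg(z)\le\pi-\varepsilon$ if and only if $\int_0^a dx\,e^{2iz^{1/2}x}Q(x)$ has one. This is false for $N=2\nu+2$.
\end{theorem}

It can happen that \eqref{1.2} and \eqref{1.3} both fail and that their effects cancel at one exceptional $g\neq0$. We give an example, but do not classify such cancellations.

Section~\ref{s2} introduces Weyl disks for distributional operator-valued potentials and reduces the problem to a coercive form. Section~\ref{s3} contains the key estimate, which expresses the deviation of $M_+$ from its formal expansion through the Laplace transforms of $\sigma-p$ and $(\sigma-p)^2$, with an error that is small \emph{relative to these two transforms}. Section~\ref{s4} derives the criterion and its consequences, and determines when the expansion is locally uniform in the reference point.

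\section{Weyl--Titchmarsh Operators}\label{s2}

Throughout, $\cH$ is a separable complex Hilbert space whose scalar product $(\cdot,\cdot)$ is linear in the second entry, and $\cB$ denotes the bounded operators on $\cH$. The matrix case is $\cH=\bbC^m$. Integrals are Bochner integrals, $\|\cdot\|_2$ is the $L^2$-norm, and the symbols $O$ and $o$ refer to the operator norm. The reference point is taken to be $x_0=0$.

\begin{hypothesis}\label{h2.1}
Let $a>0$ and suppose $\sigma\in L^2([0,a];\cB)$ with $\sigma(x)=\sigma(x)^*$ a.e.
\end{hypothesis}

Following Savchuk and Shkalikov \cite{SS99}, we interpret $-u''+Qu=zu$, $Q=\sigma'$, as
\begin{equation}\label{2.1}
u^{[1]}=u'-\sigma u,\qquad (u^{[1]})'=-\sigma u'-zu,
\end{equation}
with $u$ and $u^{[1]}$ absolutely continuous and $\cH$-valued. This is a linear first-order system for $(u,u^{[1]})$ with integrable coefficients, so initial value problems are uniquely solvable. If $u$ solves \eqref{2.1} and $v$ solves it with $\bar z$ in place of $z$, differentiation shows that the Wronskian
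\begin{equation}\label{2.2}
(v,u^{[1]})-(v^{[1]},u)=(v,u')-(v',u)
\end{equation}
is constant.

\begin{definition}\label{d2.2}
For $z\in\bbC_+$, the Weyl disk $D(z,\sigma)$ is the set of all $M\in\cB$ such that for every $f\in\cH$ the solution of \eqref{2.1} with $u(0)=f$, $u^{[1]}(0)=Mf$ satisfies
\begin{equation}\label{2.3}
\Im(z)\int_0^a dx\,\|u(x)\|^2\le\Im(f,Mf).
\end{equation}
\end{definition}

The disks shrink as $a$ increases. They contain the limit disk and every half-line Weyl--Titchmarsh operator; for the latter, \eqref{2.3} is an equality with $a=\infty$. For integrable $Q$ we always take $\sigma(x)=\int_0^x dy\,Q(y)$. Then $u^{[1]}(0)=u'(0)$, and our normalization is that of \cite{CG01}.

Fix $0<\varepsilon<\pi/2$, put $\vartheta=(\pi-\varepsilon)/2$, and let
\[
C_\varepsilon=\{z\in\bbC_+\,|\,\varepsilon\le\arg(z)\le\pi-\varepsilon\},\qquad
\Sigma=\{k\in\bbC\,|\,|\arg(k)|\le\vartheta,\ |k|\ge k_0\},
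\]
with $k_0\ge1$ chosen below. We always write $z=-k^2$, that is, $k=-iz^{1/2}$ with $\Im(z^{1/2})>0$. Large $z\in C_\varepsilon$ correspond to points of $\Sigma$, and the ray $\arg(z)=\varepsilon$ corresponds to $\arg(k)=-\vartheta$.

For the rest of this section, extend $\sigma$ in any way to a self-adjoint element of $L^2([0,\infty);\cB)$. Let $H^1=H^1([0,\infty);\cH)$ and $H_0^1=\{u\in H^1\,|\,u(0)=0\}$, with the norm $\|u\|_k^2=\|u'\|_2^2+|k|^2\|u\|_2^2$. Define
\begin{gather*}
\fa_0(v,u)=\int_0^\infty dx\,[(v',u')+k^2(v,u)],\qquad
\fb_\sigma(v,u)=\int_0^\infty dx\,[(v',\sigma u)+(v,\sigma u')],\\
\fa_\sigma=\fa_0-\fb_\sigma
\end{gather*}
(cf.~\cite{HM01} for the scalar case). Conjugating $\fa_\sigma(v,u)$ interchanges $u$ and $v$ and replaces $k$ by $\bar k$. Since $\|u\|_\infty^2\le2\|u\|_2\|u'\|_2\le|k|^{-1}\|u\|_k^2$,
\begin{equation}\label{2.4}
|\fb_\sigma(v,u)|\le2\|\sigma\|_2|k|^{-1/2}\|v\|_k\|u\|_k.
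\end{equation}
Moreover, $\Re(e^{-i\theta}\fa_0(u,u))=\cos(\theta)\|u\|_k^2$ for $\theta=\arg(k)$. Hence we can choose $k_0$ so that
\begin{equation}\label{2.5}
|\fa_\sigma(u,u)|\ge\tfrac12\cos(\vartheta)\|u\|_k^2,\qquad u\in H^1,\ k\in\Sigma.
\end{equation}
In this section $k_0$ and all constants depend on $\sigma$ only through an upper bound for $\|\sigma\|_2$.

\begin{lemma}\label{l2.3}
For $k\in\Sigma$ and $f\in\cH$, \eqref{2.1} has a unique solution $u=U(k,\cdot)f\in H^1$ with $u(0)=f$, and $\|u\|_k\le C|k|^{1/2}\|f\|$. The operator $\wti M(k)f=u^{[1]}(0)$ satisfies
\begin{equation}\label{2.6}
\fa_\sigma(v,u)=-(v(0),\wti M(k)f),\qquad v\in H^1.
\end{equation}
It is analytic on $\Sigma$, with $\|\wti M(k)\|\le C|k|$ and $\wti M(\bar k)=\wti M(k)^*$. If $z\in\bbC_+$, then $\wti M(k)\in D(z,\sigma)$.
\end{lemma}
\begin{proof}
A function $u\in H^1$ solves \eqref{2.1} if and only if $\fa_\sigma(v,u)=0$ for all $v\in H_0^1$. Write $u=e^{-kx}f+y$ with $y\in H^1_0$ and note that $\|e^{-kx}f\|_k\le C|k|^{1/2}\|f\|$. Existence, uniqueness, and the bound on $u$ then follow from \eqref{2.5} and the Lax--Milgram lemma. The operator representing $\fa_\sigma$ on $H_0^1$ is invertible and polynomial in $k$, so $u$ is analytic in $k$.

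Integration by parts gives \eqref{2.6} for compactly supported $v$, and density gives it in general. The choice $v=e^{-\bar kx}h$, $h\in\cH$, proves analyticity and the bound on $\wti M$. The choice $v=U(\bar k,\cdot)h$ proves the symmetry. Finally, $v=u$ gives $\Im(f,\wti M(k)f)=\Im(z)\|u\|_2^2$.
\end{proof}

The idea of replacing $M_+$ by a convenient point of a small Weyl disk is due to Atkinson \cite{At81} (see also \cite{GS00}). We need it in the following form.

\begin{lemma}\label{l2.4}
For every $n\in\bbN$,
\[
\sup_{M\in D(z,\sigma)}\|M-\wti M(k)\|\le C_n|k|^{-n},\qquad z\in C_\varepsilon,\ |k|\ge k_0.
\]
\end{lemma}
\begin{proof}
Let $k\in\Sigma$, $\|h\|=1$, and $w=U(k,\cdot)h$. If $\chi$ is real, bounded, and Lipschitz with $\chi(0)=0$, then $\fa_\sigma(\chi^2w,w)=0$ and $\fb_\sigma(\chi w,\chi w)=\fb_\sigma(\chi^2w,w)$. Therefore
\[
\fa_\sigma(\chi w,\chi w)=\|\chi'w\|_2^2+2i\Im\int_0^\infty dx\,((\chi w)',\chi'w),
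\]
and \eqref{2.5} gives $\|\chi w\|_k\le C\|\chi'w\|_2$. With $\eta(x)=\min(x,a)$ we obtain $\|\eta^nw\|_k\le Cn|k|^{-1}\|\eta^{n-1}w\|_k$. By iteration,
\begin{equation}\label{2.7}
\|U(k,\cdot)h\|_{H^1([a/2,a];\cH)}\le C_n|k|^{-n},\qquad n\in\bbN,\ k\in\Sigma.
\end{equation}

Now let $z\in C_\varepsilon$, $M\in D(z,\sigma)$, and $\|f\|=1$. Take $u$ as in Definition~\ref{d2.2} and $v=U(\bar k,\cdot)h$. Integrating the constant \eqref{2.2} against a real $\omega\in C_0^\infty((a/2,a))$ of integral one gives
\[
(h,(M-\wti M(k))f)=-\int_{a/2}^a dx\,(\omega'v+2\omega v',u).
\]
Put $d=\|M-\wti M(k)\|$. By \eqref{2.3}, $\int_0^a dx\,\|u\|^2\le(d+C|k|)/\Im(z)\le C(1+d)$. Thus \eqref{2.7} yields $d\le C_n|k|^{-n}(1+d)^{1/2}$, which implies the claim.
\end{proof}

\section{An Atkinson-Type Formula to All Orders}\label{s3}

Let $p$ be a \emph{self-adjoint polynomial}, that is, a polynomial in $x$ with self-adjoint coefficients in $\cB$. Define
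\begin{gather}
c_0=-p,\qquad c_{j+1}=\frac12\bigg(c_j'+\sum_{l=1}^{j-1}c_lc_{j-l}\bigg),\quad j\ge0,\label{3.1}\\
T_n(k,p)=-kI+\sum_{j=0}^nc_j(0)k^{-j}=iz^{1/2}I+\sum_{j=0}^ni^jc_j(0)z^{-j/2}.\label{3.2}
\end{gather}
The $c_j$ are self-adjoint. For $j\ge1$, $m_j=i^jc_j$ are the coefficients in \eqref{1.1} for the potential $p'$ (cf.~\cite[(4.2)]{CG01}).

Set $\rho=\sigma-p$ on $[0,a]$ and $\rho=0$ on $(a,\infty)$. Let $\tilde p=\zeta p$, with a fixed real $\zeta\in C_0^\infty(\bbR)$ equal to $1$ on $[0,a]$, and let $\wti M$ correspond to the extension $\sigma=\tilde p+\rho$. Finally, put
\begin{gather*}
L(k)=2k\int_0^a dx\,e^{-2kx}\rho(x),\qquad S(k)=\int_0^a dx\,e^{-2kx}\rho(x)^2,\\
\lambda(k)=\max_{0\le t\le1}\|L(k+tk/|k|)\|,\qquad s=s(k)=\|S(\Re(k))\|^{1/2}.
\end{gather*}
For $b\in\cH$ one has $\|\rho e^{-kx}b\|_2^2=(b,S(\Re(k))b)$. Together with the Cauchy--Schwarz inequality this gives, for $k\in\Sigma$,
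\begin{equation}\label{3.3}
\|\rho e^{-kx}b\|_2\le s\|b\|,\qquad \|S(k)\|\le s^2\le\|\rho\|_2^2,\qquad\|L(k)\|\le C|k|^{1/2}.
\end{equation}
This section is devoted to the following estimate.

\begin{theorem}\label{t3.1}
Assume Hypothesis~\ref{h2.1} and let $n\in\bbN_0$. Then, for $k\in\Sigma$,
\begin{equation}\label{3.4}
\begin{split}
\wti M(k)&=T_n(k,p)-L(k)+S(k)-(2k)^{-1}L(k)^2\\
&\quad+O\big(|k|^{-1}\lambda(k)+|k|^{-1/2}s(k)^2+|k|^{-n-1}\big).
\end{split}
\end{equation}
The implied constant and $k_0$ depend only on $a$, $\varepsilon$, $n$, and upper bounds for $\|\rho\|_2$ and for the degree and the coefficients of $p$.
\end{theorem}

By Lemma~\ref{l2.4}, \eqref{3.4} also holds for every point of $D(z,\sigma)$, $z\in C_\varepsilon$. If $\sigma(0+)$ exists and $p=\sigma(0+)$, then $\lambda=o(1)$ and $s^2=o(|k|^{-1})$. The case $n=1$ then reduces to the sectorial form of the formulas in \cite{At81}, \cite{LTW16}.

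The proof starts from the usual WKB solution for the smooth potential $\tilde p'$. Let
\[
W_0=I,\qquad W_{j+1}(x)=\frac12\int_0^x dy\,[W_j''(y)-\tilde p'(y)W_j(y)],
\]
and set $W(k,x)=\sum_{j=0}^nW_j(x)k^{-j}$. Each $W_j$ is smooth, a polynomial on $[0,a]$, and constant for large $x$. Fix unit vectors $f,h\in\cH$ and write
\[
\psi=e^{-kx}W(k,x)f,\quad\psi_0=e^{-kx}f,\qquad
\varphi=e^{-\bar kx}W(\bar k,x)h,\quad\varphi_0=e^{-\bar kx}h.
\]
All estimates below are uniform in $f$ and $h$.

\begin{lemma}\label{l3.2}
For $v\in H^1$,
\[
\fa_{\tilde p}(v,\psi)=-(v(0),T_n(k,p)f)+O(|k|^{-n-3/2}\|v\|_k).
\]
\end{lemma}
\begin{proof}
The formal series $\mathcal W=\sum_{j\ge0}W_jk^{-j}$ satisfies $2k\mathcal W'=\mathcal W''-p'\mathcal W$ on $[0,a]$. Hence $\gamma=\mathcal W'\mathcal W^{-1}$ satisfies $2k\gamma=\gamma'+\gamma^2-p'$, and so $\gamma=\sum_{j\ge1}c_jk^{-j}$. Since $\mathcal W(0)=I$, we get $W_j'(0)=c_j(0)$ for $j\ge1$. This means $\psi'(0)-p(0)f=T_n(k,p)f$. The recursion for $W_j$ also gives
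\[
-\psi''+\tilde p'\psi+k^2\psi=-2k^{-n}e^{-kx}W_{n+1}'f,
\]
whose $L^2$-norm is $O(|k|^{-n-1/2})$. An integration by parts completes the proof.
\end{proof}

Next we evaluate the contributions that are linear and quadratic in $\rho$.

\begin{lemma}\label{l3.3}
$\fb_\rho(\varphi,\psi)=-(h,L(k)f)+O(|k|^{-1}\lambda(k)+|k|^{-n-1})$.
\end{lemma}
\begin{proof}
With $W^\sharp=W(\bar k,x)^*$,
\[
\fb_\rho(\varphi,\psi)=\int_0^a dx\,e^{-2kx}\big(h,[-2kW^\sharp\rho W+(W^\sharp)'\rho W+W^\sharp\rho W']f\big).
\]
The bracket is $-2k\rho$ plus finitely many terms $k^{-j}x^lA\rho(x)B$ with $j,l\ge0$ and constant $A,B\in\cB$. It therefore suffices to bound each derivative $\Lambda^{(l)}(k)$ of $\Lambda(k)=L(k)/(2k)$ by the stated error.

For smooth $F:[0,1]\to\cB$ and $l<r$ one has
\[
\|F^{(l)}(0)\|\le C_r(\|F\|_\infty+\|F^{(r)}\|_\infty),
\]
because the sum in parentheses bounds the Taylor polynomial of degree $r-1$ on $[0,1]$. Take $F(t)=\Lambda(k+tk/|k|)$ and $r>\max(l,n)$. Then $\|F\|_\infty\le|k|^{-1}\lambda(k)$, and $\|F^{(r)}\|_\infty\le C\|\rho\|_2|k|^{-r-1/2}$ by the Cauchy--Schwarz inequality.
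\end{proof}

From $|\fb_\rho(v,w)|\le\|v\|_k(\|\rho w\|_2+|k|^{-1}\|\rho w'\|_2)$ and \eqref{3.3} one obtains
\begin{equation}\label{3.5}
|\fb_\rho(v,x^le^{-kx}b)|\le C_l\,s\|b\|\,\|v\|_k,\qquad v\in H^1,\ b\in\cH,\ l\in\bbN_0.
\end{equation}

\begin{lemma}\label{l3.4}
There is a unique $y_0\in H_0^1$ such that $\fa_0(v,y_0)=\fb_\rho(v,\psi_0)$ for all $v\in H_0^1$. It satisfies $\|y_0\|_k\le Cs$ and
\[
\fb_\rho(\varphi_0,y_0)=\big(h,[S(k)-(2k)^{-1}L(k)^2]f\big).
\]
\end{lemma}
\begin{proof}
Existence, uniqueness, and the bound follow from \eqref{3.5} and the Lax--Milgram lemma. For $v\in H_0^1$,
\[
\fa_0(v,y_0)=\int_0^\infty dx\,(v'-\bar kv,y_0'-ky_0),\qquad
\fb_\rho(v,\psi_0)=\int_0^\infty dx\,(v'-\bar kv,\rho\psi_0).
\]
Thus $G=y_0'-ky_0-\rho\psi_0$ satisfies $G'=-kG$ in the sense of distributions, so $G=-e^{-kx}b$ for some $b\in\cH$. Since $e^{-kx}(y_0'-ky_0)=(e^{-kx}y_0)'$ has integral zero, $b=L(k)f$. Hence
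\[
y_0'-ky_0=e^{-kx}(\rho-L(k))f.
\]
It remains to insert this into $\fb_\rho(\varphi_0,y_0)=\int_0^a dx\,e^{-kx}(h,\rho(y_0'-ky_0))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3.1}]
Write $U(k,\cdot)f=\psi+y$ with $y\in H_0^1$. Since $\fa_\sigma=\fa_{\tilde p}-\fb_\rho$ and $\|\varphi\|_k\le C|k|^{1/2}$, \eqref{2.6} and Lemma~\ref{l3.2} give
\begin{equation}\label{3.6}
(h,\wti M(k)f)=(h,T_n(k,p)f)+\fb_\rho(\varphi,\psi)-\fa_\sigma(\varphi,y)+O(|k|^{-n-1}).
\end{equation}
Put $\delta=|k|^{-1/2}s+|k|^{-n-3/2}$. On $[0,a]$, $\psi-\psi_0$ is a finite sum of terms $k^{-j}x^le^{-kx}b$ with $j\ge1$. By Lemma~\ref{l3.2} and \eqref{3.5}, for $v\in H_0^1$,
\begin{align}
\fa_\sigma(v,\psi)&=-\fb_\rho(v,\psi_0)+O(\delta\|v\|_k),\label{3.7}\\
\fa_\sigma(\varphi,v)&=-\fb_\rho(\varphi_0,v)+O(\delta\|v\|_k).\label{3.8}
\end{align}
Here \eqref{3.8} is the complex conjugate of \eqref{3.7} with $(\bar k,h)$ in place of $(k,f)$. Since $\fa_\sigma(v,y)=-\fa_\sigma(v,\psi)$, \eqref{3.7}, Lemma~\ref{l3.4}, and \eqref{2.4} show that
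\[
\fa_\sigma(v,y-y_0)=\fb_\sigma(v,y_0)+O(\delta\|v\|_k)=O(\delta\|v\|_k),\qquad v\in H_0^1.
\]
By \eqref{2.5}, $\|y-y_0\|_k\le C\delta$. Now \eqref{3.8} and \eqref{3.5} yield
\[
-\fa_\sigma(\varphi,y)=\fb_\rho(\varphi_0,y_0)+O(s\delta+\delta^2),
\]
and $s\delta+\delta^2\le C(|k|^{-1/2}s^2+|k|^{-n-1})$ because $s$ is bounded. Inserting this and Lemmas~\ref{l3.3} and \ref{l3.4} into \eqref{3.6} proves \eqref{3.4}.
\end{proof}

\section{Higher-Order Asymptotic Expansions}\label{s4}

We now turn to the principal result. The operator $S(k)$ is nonnegative for real $k$, but real $k$ do not correspond to points of $C_\varepsilon$. The following form of the classical Phragm\'en--Lindel\"of theorems bridges this gap.

\begin{lemma}\label{l4.1}
Let $F:\Sigma\to\cB$ be analytic and polynomially bounded, with $F(\bar k)=F(k)^*$. Suppose $F(k)=\sum_{j=0}^NB_jk^{-j}+o(|k|^{-N})$ along the ray $\arg(k)=-\vartheta$. Then all $B_j$ are self-adjoint and the expansion holds uniformly in $\Sigma$.
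\end{lemma}
\begin{proof}
Let $G$ be analytic and polynomially bounded on $\Sigma$. The maximum principle for $e^{-tk}G(k)$, $t\downarrow0$, gives $\sup_\Sigma\|G\|=\sup_{\partial\Sigma}\|G\|$. If $G\to0$ along both boundary rays, then $\sup_{\partial\Sigma}\|k(k+t)^{-1}G(k)\|\to0$ as $t\uparrow\infty$, and hence $G\to0$ uniformly in $\Sigma$. If $G$ is scalar with limits $\alpha$ and $\beta$ along the two rays, this applies to $(G-\alpha)(G-\beta)$. Since the arcs $|k|=r$ in $\Sigma$ are connected, $\alpha=\beta$.

Now $F$ tends to $B_0$ along one ray and to $B_0^*$ along the other. Taking matrix elements gives $B_0=B_0^*$, and then $F\to B_0$ uniformly. The general case follows by induction on $N$, passing to $k(F(k)-B_0)$.
\end{proof}

\begin{lemma}\label{l4.2}
Let $\phi\ge0$ be polynomially bounded on $[k_0,\infty)$ and suppose
\[
\phi(r)\le Cr^{-1/2}\sup_{[r,r+1]}\phi+o(r^{-N})\quad\text{as } r\to\infty.
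\]
Then $\phi(r)=o(r^{-N})$.
\end{lemma}
\begin{proof}
A bound $\phi=O(r^b)$ implies $\phi=O(r^{b-1/2})+o(r^{-N})$. Finitely many repetitions prove the claim.
\end{proof}

Fix $N\in\bbN_0$ and a self-adjoint polynomial $p$. For $g\in\bbR$ let $M_+(z;g)$ be any point of $D(z,g\sigma)$, and write $M_+(z)=M_+(z;1)$. Consider the properties
\begin{align}
&M_+(z;g)=T_N(-iz^{1/2},gp)+o(|z|^{-N/2})\ \text{ as $|z|\to\infty$ in $C_\varepsilon$},\tag{E$_g$}\\
&\int_0^a dx\,e^{2iz^{1/2}x}(\sigma(x)-p(x))=o(|z|^{-(N+1)/2})\ \text{ as $|z|\to\infty$ in $C_\varepsilon$},\tag{L}\\
&\int_0^t dx\,(\sigma(x)-p(x))^2=o(t^N)\ \text{ as $t\downarrow0$}.\tag{S}
\end{align}
Limits in $C_\varepsilon$ are understood uniformly in $\arg(z)$. By Lemma~\ref{l2.4}, if (E$_g$) holds for one choice of $M_+(z;g)$, it holds uniformly for all choices.

\begin{theorem}\label{t4.3}
Assume Hypothesis~\ref{h2.1}, let $N\in\bbN_0$ and $0<\varepsilon<\pi/2$, and let $p$ be a self-adjoint polynomial. Then the following are equivalent.
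\begin{enumerate}
\item[(i)] {\rm (E$_g$)} holds for all $g\in\bbR$.
\item[(ii)] {\rm (E$_g$)} holds for two distinct nonzero values of $g$.
\item[(iii)] {\rm (L)} and {\rm (S)} hold.
\end{enumerate}
Moreover, for each fixed $g\neq0$, any two of {\rm (E$_g$)}, {\rm (L)}, and {\rm (S)} imply the third.
\end{theorem}
\begin{proof}
Let $\wti M_g$ be the operator of Section~\ref{s3} for the pair $(g\sigma,gp)$ and put $\Delta_g(k)=\wti M_g(k)-T_N(k,gp)$. Each step below involves at most two values of $g$, and we choose $k_0$ accordingly. By Lemmas~\ref{l2.3}, \ref{l2.4}, and \ref{l4.1}, (E$_g$) is equivalent to $\Delta_g(k)=o(|k|^{-N})$ in $\Sigma$. By Lemma~\ref{l4.1}, (L) is equivalent to $L(k)=o(|k|^{-N})$ in $\Sigma$, and also to this estimate on the ray $\arg(k)=-\vartheta$ alone. For $t,r>0$,
\[
0\le\int_0^t dx\,\rho(x)^2\le e^2S(1/t),\qquad
S(r)=2r\int_0^\infty dt\,e^{-2rt}\int_0^t dx\,\rho(x)^2.
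\]
Hence (S) is equivalent to $S(r)=o(r^{-N})$ as $r\to\infty$, and so to $s(k)^2=o(|k|^{-N})$ in $\Sigma$. Finally, Theorem~\ref{t3.1} and \eqref{3.3} give
\begin{equation}\label{4.1}
\Delta_g(k)=-gL(k)+g^2S(k)+O\big(|k|^{-1/2}[\lambda(k)+s(k)^2]+|k|^{-N-1}\big).
\end{equation}

If (L) and (S) hold, the right-hand side of \eqref{4.1} is $o(|k|^{-N})$ for every $g$. Thus (iii) implies (i), and (i) clearly implies (ii).

Suppose (E$_g$) and (L) hold with $g\ne0$. For real $k=r$, \eqref{4.1} gives $\|S(r)\|\le Cr^{-1/2}\|S(r)\|+o(r^{-N})$, which proves (S).

Suppose (E$_g$) and (S) hold with $g\ne0$. By \eqref{4.1}, Lemma~\ref{l4.2} applies to $\phi(r)=\|L(re^{-i\vartheta})\|$, which proves (L).

It remains to show that (ii) implies (S), since (L) then follows from the previous step. Write \eqref{4.1} for real $k=r$ and the two values $g_1,g_2$. This is a linear system for $L(r)$ and $S(r)$ with determinant $g_1g_2(g_1-g_2)\ne0$. Solving it gives
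\[
\|L(r)\|+\|S(r)\|\le Cr^{-1/2}[\lambda(r)+\|S(r)\|]+o(r^{-N}).
\]
Lemma~\ref{l4.2} with $\phi=\|L\|+\|S\|$ now yields (S).
\end{proof}

Condition (L) can be checked by real-variable methods. For instance, it suffices that $p$ approximate $\sigma$ in the distributional sense of \L ojasiewicz \cite{Lo57}, as in \eqref{4.2} below.

\begin{corollary}\label{c4.4}
Assume Hypothesis~\ref{h2.1} and {\rm (S)}, and suppose that for some $r\in\bbN_0$,
\begin{equation}\label{4.2}
\int_0^t dx\,(t-x)^r(\sigma(x)-p(x))=o(t^{N+r+1})\quad\text{as } t\downarrow0.
\end{equation}
Then {\rm (L)} holds, and {\rm (E$_g$)} holds for all $g\in\bbR$. In particular, this is the case if $\sigma(x)=p(x)+o(x^N)$ as $x\downarrow0$.
\end{corollary}
\begin{proof}
The function $R(t)=\frac1{r!}\int_0^t dx\,(t-x)^r\rho(x)$ is polynomially bounded on $[0,\infty)$, and $L(k)=(2k)^{r+2}\int_0^\infty dt\,e^{-2kt}R(t)$. By \eqref{4.2} this is $o(|k|^{-N})$ in $\Sigma$.
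\end{proof}

\begin{remark}\label{r4.5}
Under the hypotheses of \cite[Theorem~4.6]{CG01} with $N\ge1$, take $p(x)=\sum_{j=1}^NQ^{(j-1)}(0)x^j/j!$. Then
\[
\sigma(x)-p(x)=\int_0^x dy\,\frac{(x-y)^{N-1}}{(N-1)!}\big[Q^{(N-1)}(y)-Q^{(N-1)}(0)\big]=o(x^N).
\]
For $N=0$ take $p=0$. Thus that theorem is contained in the last sentence of Corollary~\ref{c4.4}.
\end{remark}

The next two corollaries are criteria for a single potential. In the first one the coefficients are not prescribed. We say that a function \emph{has an expansion of order $N$} if it equals $\sum_{j=0}^NB_jz^{-j/2}+o(|z|^{-N/2})$ in $C_\varepsilon$ for some $B_j\in\cB$.

\begin{corollary}\label{c4.6}
Assume Hypothesis~\ref{h2.1} and suppose $\int_0^t dx\,(\sigma-q)^2=o(t^{2\nu+1})$ as $t\downarrow0$ for some $\nu\in\bbN_0$ and some self-adjoint polynomial $q$. Let $N\le2\nu+1$. Then $M_+(z)-iz^{1/2}I$ has an expansion of order $N$ if and only if $2k\int_0^a dx\,e^{-2kx}\sigma(x)$ has one.
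\end{corollary}
\begin{proof}
By the Cauchy--Schwarz inequality, Corollary~\ref{c4.4} applies with $r=0$ and $(q,\nu)$ in place of $(p,N)$. So (E$_1$) and (L) hold for $(q,\nu)$, and we may assume $N>\nu$.

Up to an exponentially small error, $2k\int_0^a dx\,e^{-2kx}p(x)=\sum_jp^{(j)}(0)(2k)^{-j}$. By \eqref{3.1}, $c_j(0)+2^{-j}p^{(j)}(0)$ is self-adjoint and depends only on the $p^{(l)}(0)$ with $l<j$. Suppose one of the two expansions exists. Its coefficients with respect to $k^{-j}$ are self-adjoint by Lemmas~\ref{l2.4} and \ref{l4.1}. We can therefore solve successively for $p(0),\dots,p^{(N)}(0)$ and obtain a self-adjoint polynomial $p$ for which (E$_1$), respectively (L), holds.

Uniqueness of asymptotic coefficients gives $p-q=O(x^{\nu+1})$. Hence $\int_0^t dx\,(\sigma-p)^2=o(t^{2\nu+1})$, which implies (S). Theorem~\ref{t4.3} now provides the other expansion.
\end{proof}

For integrable $Q$, the transform in Corollary~\ref{c4.6} differs from $\int_0^a dx\,e^{-2kx}Q(x)$ by an exponentially small term. With Remark~\ref{r4.5} this proves the equivalence in Theorem~\ref{t1.1}.

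If one only assumes that $Q^{(N-1)}$ is integrable, $N\ge1$, the corollary applies with $\nu=N-1$. Integrating by parts, one finds that $M_+(z)-iz^{1/2}I$ has an expansion of order $N$ if and only if the Abel means $2k\int_0^a dx\,e^{-2kx}Q^{(N-1)}(x)$ converge as $|z|\to\infty$ in $C_\varepsilon$. This is the exact replacement for the Lebesgue point condition in \cite{CG01}.

\begin{corollary}\label{c4.7}
Assume Hypothesis~\ref{h2.1} with $\dim\cH<\infty$, and let $N\in\bbN$. Suppose that for some $c>0$ the function $\tau(x)=\sigma(x)-p(x)+cx^NI$ is nondecreasing on $[0,a]$, with $\tau(0+)=0$. Then {\rm (E$_1$)} holds if and only if $\sigma(x)=p(x)+o(x^N)$ as $x\downarrow0$.
\end{corollary}
\begin{proof}
Sufficiency is part of Corollary~\ref{c4.4}. Conversely, $0\le\tau\le\|\tau(a)\|I$ on $(0,a]$, so $\rho^2\le2\tau^2+2c^2x^{2N}I\le C(\rho+(c+1)x^NI)$ there. Hence
\[
\|S(r)\|\le C(r^{-1}\|L(r)\|+r^{-N-1}).
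\]
If (E$_1$) holds, \eqref{4.1} and Lemma~\ref{l4.2} give $L(r)=o(r^{-N})$. Thus, for each unit vector $f$, the nondecreasing function $\tau_f=(f,\tau f)$, continued as a constant beyond $a$, satisfies $\int_0^\infty e^{-rx}\,d\tau_f(x)\sim cN!\,r^{-N}$ as $r\to\infty$. By Karamata's Tauberian theorem \cite[Sect.~1.7]{BGT87} this is equivalent to $\tau_f(x)\sim cx^N$ as $x\downarrow0$. Polarization gives $\rho(x)=o(x^N)$.
\end{proof}

The following scalar family shows both the reach and the limits of these results.

\begin{example}\label{e4.8}
Let $\alpha>-1/2$, $\beta>0$, $c\in\bbR$, $\mu=2\alpha+1$, $p=0$, and
\[
\sigma(x)=x^\alpha\sin(x^{-\beta})+cx^\mu.
\]
For real $b\ne0$ and $\gamma>-1$, put $J_\gamma=\int_0^a dx\,x^\gamma\exp(-2kx+ibx^{-\beta})$. An integration by parts gives
\[
|J_\gamma|\le C_\gamma\big(|k||J_{\gamma+\beta+1}|+|J_{\gamma+\beta}|+e^{-2a\Re(k)}\big).
\]
Each use of this inequality improves the trivial bound $J_\gamma=O(|k|^{-\gamma-1})$ by a factor $|k|^{-\beta}$, so $J_\gamma$ decays faster than any power in $\Sigma$. Hence
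\[
L(k)=c\,\Gamma(\mu+1)(2k)^{-\mu}+O(|k|^{-n}),\qquad S(k)=\tfrac12\Gamma(\mu)(2k)^{-\mu}+O(|k|^{-2\mu-1})
\]
for every $n$, and Theorem~\ref{t3.1} yields
\begin{equation}\label{4.3}
M_+(z;g)=iz^{1/2}+\big(\tfrac12g^2-c\mu g\big)\Gamma(\mu)(2k)^{-\mu}+O(|k|^{-\mu-1/2}).
\end{equation}

(a) Let $N\ge1$, $c=0$, $\alpha=N/2$, and $\beta=\alpha-1/4$. Then (E$_g$) holds for all $g$. The potential $Q=\sigma'$ is integrable, but its leading term is $-\beta x^{-3/4}\cos(x^{-\beta})$, so $0$ is not a right Lebesgue point. Here \cite[Theorem~4.6]{CG01} gives order zero only.

(b) Let $c=0$ and $\alpha=\nu+1/4$. The hypothesis of Corollary~\ref{c4.6} holds with $q=0$, and $L$ decays faster than any power. Since $\mu=2\nu+3/2$, $M_+(z)-iz^{1/2}$ has no expansion of order $2\nu+2$. If $\nu\ge1$ and $\beta<1/(4\nu)$, then $Q\in C^{\nu-1}([0,a])$. This completes the proof of Theorem~\ref{t1.1}.

(c) Let $N\ge1$, $\mu=N-1/4$, and $c=1/(2\mu)$. Then (E$_1$) holds, while (L) and (S) both fail. So one value of $g$ does not suffice in Theorem~\ref{t4.3}\,(ii).

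(d) Let $c=0$ and $\mu=N\ge1$. Then (L) holds and the integral in (S) is $O(t^N)$, but \eqref{4.3} contains a term of order $z^{-N/2}$ that \eqref{3.1} does not predict. So $o$ cannot be replaced by $O$ in (S).
\end{example}

Finally, we let the reference point vary. No coupling constant is needed here.

\begin{theorem}\label{t4.9}
Let $\sigma=\sigma^*\in L^2_{\rm loc}([0,\infty);\cB)$, let $J\subset(0,\infty)$ be a bounded open interval, and let $N\in\bbN_0$. For $x\in J$ choose $M_+(z,x)\in D(z,\sigma(x+\cdot))$. Then
\begin{equation}\label{4.4}
M_+(z,x)=-kI+\sum_{j=0}^NB_j(x)k^{-j}+o(|k|^{-N})\quad\text{as $|z|\to\infty$ in $C_\varepsilon$}
\end{equation}
holds locally uniformly in $x\in J$, with some locally bounded $B_j$, if and only if $\sigma$ agrees a.e.\ on $J$ with an element of $C^N(J;\cB)$.
\end{theorem}
\begin{proof}
Suppose $\sigma\in C^N(J;\cB)$ and let $K\subset J$ be compact. Decreasing $a$ enlarges the disks, so we may assume $K+[0,a]\subset J$. Apply Theorem~\ref{t3.1} and Lemma~\ref{l2.4} to $\sigma(x+\cdot)$ and its Taylor polynomial of degree $N$. The Taylor remainder is $o(t^N)$ uniformly in $x\in K$, and all constants are uniform. This gives \eqref{4.4} with continuous $B_j$.

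Conversely, assume \eqref{4.4}. Set $\sigma=0$ beyond $\sup J+a$ and let $\wti M(k,x)$ be the operator of Lemma~\ref{l2.3} for $\sigma(x+\cdot)$. By Lemma~\ref{l2.4} it also satisfies \eqref{4.4}. An $H^1$-solution on $[x,\infty)$ is determined by its value at $x$, which is arbitrary, and it extends uniquely to $[0,\infty)$. Hence $U(k,x)$ is bijective and $\wti M(k,x)=U^{[1]}(k,x)U(k,x)^{-1}$. This function is locally absolutely continuous in $x$, and \eqref{2.1} gives the Riccati equation
\begin{equation}\label{4.5}
\wti M(k,x_2)-\wti M(k,x_1)=\int_{x_1}^{x_2}dx\,(2k\gamma-\gamma^2),\qquad\gamma=\wti M(k,x)+kI+\sigma(x).
\end{equation}
By induction on $j$, each $B_j$ is a locally uniform limit of continuous functions and so is continuous. Dividing \eqref{4.5} by $k$ and letting $k\to\infty$ shows $\sigma=-B_0$ a.e.\ on $J$. Comparing the coefficients of $k^{-j}$ in \eqref{4.5} then gives
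\[
B_j'=2B_{j+1}-\sum_{l=1}^{j-1}B_lB_{j-l},\qquad0\le j\le N-1.
\]
By induction on $r\le N$, the functions $B_0,\dots,B_{N-r}$ are of class $C^r$. In particular, $B_0\in C^N(J;\cB)$.
\end{proof}

\begin{remark}\label{r4.10}
In \cite[Theorem~4.8]{CG01} the expansion is stated to be uniform on compact sets intersected with the right Lebesgue set of $Q^{(N-1)}$. Theorem~\ref{t4.9} shows that this uniformity requires an additional assumption. For $N=1$ and $Q$ the characteristic function of $[1,\infty)$, every point is a right Lebesgue point, but $\sigma$ is not $C^1$ near $x=1$. The pointwise assertion of that theorem is not affected.
\end{remark}

\begin{thebibliography}{99}

\bibitem{At81} F.~V.~Atkinson, {\it On the location of the Weyl circles}, Proc. Roy. Soc. Edinburgh {\bf 88A}, 345--356 (1981).

\bibitem{Be89} C.~Bennewitz, {\it Spectral asymptotics for Sturm--Liouville equations}, Proc. London Math. Soc. (3) {\bf 59}, 294--338 (1989).

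\bibitem{BGT87} N.~H.~Bingham, C.~M.~Goldie, and J.~L.~Teugels, {\it Regular Variation}, Cambridge University Press, Cambridge, 1987.

\bibitem{CG01} S.~Clark and F.~Gesztesy, {\it Weyl--Titchmarsh $M$-function asymptotics for matrix-valued Schr\"odinger operators}, Proc. London Math. Soc. (3) {\bf 82}, 701--724 (2001); numbering as in arXiv:math/9905070.

\bibitem{DL91} A.~A.~Danielyan and B.~M.~Levitan, {\it On the asymptotic behavior of the Weyl--Titchmarsh $m$-function}, Math. USSR Izv. {\bf 36}, 487--496 (1991).

\bibitem{EGNST15} J.~Eckhardt, F.~Gesztesy, R.~Nichols, A.~Sakhnovich, and G.~Teschl, {\it Inverse spectral problems for Schr\"odinger-type operators with distributional matrix-valued potentials}, Diff. Integral Eqs. {\bf 28}, 505--522 (2015).

\bibitem{EGNT13} J.~Eckhardt, F.~Gesztesy, R.~Nichols, and G.~Teschl, {\it Inverse spectral theory for Sturm--Liouville operators with distributional potentials}, J. London Math. Soc. (2) {\bf 88}, 801--828 (2013).

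\bibitem{EKT18} J.~Eckhardt, A.~Kostenko, and G.~Teschl, {\it Spectral asymptotics for canonical systems}, J. reine angew. Math. {\bf 736}, 285--315 (2018).

\bibitem{GS00} F.~Gesztesy and B.~Simon, {\it A new approach to inverse spectral theory, II. General real potentials and the connection to the spectral measure}, Ann. of Math. {\bf 152}, 593--643 (2000).

\bibitem{GWZ13} F.~Gesztesy, R.~Weikard, and M.~Zinchenko, {\it Initial value problems and Weyl--Titchmarsh theory for Schr\"odinger operators with operator-valued potentials}, Oper. Matrices {\bf 7}, 241--283 (2013).

\bibitem{Ha84} B.~J.~Harris, {\it The asymptotic form of the Titchmarsh--Weyl $m$-function}, J. London Math. Soc. (2) {\bf 30}, 110--118 (1984).

\bibitem{Ha86} B.~J.~Harris, {\it The asymptotic form of the Titchmarsh--Weyl $m$-function associated with a second order differential equation with locally integrable coefficient}, Proc. Roy. Soc. Edinburgh {\bf 102A}, 243--251 (1986).

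\bibitem{HKS89} D.~B.~Hinton, M.~Klaus, and J.~K.~Shaw, {\it Series representation and asymptotics for Titchmarsh--Weyl $m$-functions}, Diff. Integral Eqs. {\bf 2}, 419--429 (1989).

\bibitem{HM01} R.~O.~Hryniv and Ya.~V.~Mykytyuk, {\it 1-D Schr\"odinger operators with periodic singular potentials}, Methods Funct. Anal. Topology {\bf 7}, no.~4, 31--42 (2001).

\bibitem{KK86} H.~G.~Kaper and M.~K.~Kwong, {\it Asymptotics of the Titchmarsh--Weyl $m$-coefficient for integrable potentials}, Proc. Roy. Soc. Edinburgh {\bf 103A}, 347--358 (1986).

\bibitem{KKZ26} X.~Kong, S.~Kotani, and S.~Zhang, {\it Global flows for the KdV hierarchy with initial conditions having no restriction on Schr\"odinger spectra}, arXiv:2611.29422 (2026).

\bibitem{Lo57} S.~\L ojasiewicz, {\it Sur la valeur et la limite d'une distribution en un point}, Studia Math. {\bf 16}, 1--36 (1957).

\bibitem{LTW16} A.~Luger, G.~Teschl, and T.~W\"ohrer, {\it Asymptotics of the Weyl function for Schr\"odinger operators with measure-valued potentials}, Monatsh. Math. {\bf 179}, 603--613 (2016).

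\bibitem{Ry02} A.~Rybkin, {\it Some new and old asymptotic representations of the Jost solution and the Weyl $m$-function for Schr\"odinger operators on the line}, Bull. London Math. Soc. {\bf 34}, 61--72 (2002).

\bibitem{SS99} A.~M.~Savchuk and A.~A.~Shkalikov, {\it Sturm--Liouville operators with singular potentials}, Math. Notes {\bf 66}, 741--753 (1999).

\bibitem{Si99} B.~Simon, {\it A new approach to inverse spectral theory, I. Fundamental formalism}, Ann. of Math. {\bf 150}, 1029--1057 (1999).

\bibitem{Zh26} S.~Zhang, {\it Asymptotics of Titchmarsh--Weyl functions near the real axis and an application to the KdV hierarchy}, arXiv:2608.06034 (2026).

\end{thebibliography}
\end{document}
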